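\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem,amssymb,lmodern}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\m}{\mathbf{m}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\PN}{2^{\mathbb{N}}}

\begin{document}
\title{Modular characterizations of infinite supersolvable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foldes and Woodroofe characterized the chief chains of a finite lattice by chain-modularity, and also by rank modularity. We extend these equivalences to continuous maximal chains in any complete lattice that has a countable join-dense subset and does not contain the power set of $\mathbb{N}$. Neither hypothesis on the lattice can be removed. In particular, no condition that examines countably many elements and chains at a time describes the $[0,1]$-graded lattices admitting a rank modular maximal chain. Our results answer two questions of Foldes and Woodroofe.
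\end{abstract}

\maketitle

\section{Introduction and background}

In a finite lattice, the modular behavior of one maximal chain can force the existence of a rank function. Following Stanley \cite{St}, call a maximal chain $\m$ a \emph{chief chain} if it generates a distributive sublattice together with any other chain. A finite lattice with a chief chain is \emph{supersolvable}. We begin with the result that we will extend, and define its terms afterwards.

\begin{thm}[{Foldes and Woodroofe \cite[Theorems 1.2 and 1.4]{FW}}]\label{thm:FW}
The following are equivalent for a maximal chain $\m$ of a finite lattice $L$.
\begin{enumerate}
\item $\m$ is a chief chain.
\item $\m$ is chain-modular.
\item $L$ is graded, and $\m$ is rank modular under its rank function.
\end{enumerate}
\end{thm}

An element $m$ is \emph{left-modular} if $x\vee(m\wedge y)=(x\vee m)\wedge y$ whenever $x\le y$. A chain $\m$ is \emph{chain-modular} if its elements are left-modular and, in addition, $m\vee(z\wedge m')=(m\vee z)\wedge m'$ for all $m\le m'$ in $\m$ and all $z\in L$. The chain is \emph{rank modular} under a function $\rho$ if
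\[
\rho(x\wedge m)+\rho(x\vee m)=\rho(x)+\rho(m)\qquad\text{for all }x\in L,\ m\in\m .
\]
Two earlier characterizations of finite supersolvable lattices come from work of Liu, McNamara and Thomas \cite{Liu,Mc,MT}. One asks for an $EL$-labeling by permutations. The other asks for gradedness and a maximal chain of left-modular elements.

The continuous partition lattices of Bj\"orner \cite{Bj} and Haiman \cite{Ha} suggest a non-discrete theory. A \emph{$[0,1]$-grading}, or for short a \emph{grading}, is a map $L\to[0,1]$ that restricts to an order isomorphism on each maximal chain. Foldes and Woodroofe asked whether the $[0,1]$-graded lattices with a rank modular maximal chain can be described by element-wise or chain-wise modularity \cite[Question 6.1]{FW}. They later showed that such a chain is chain-modular, and that meets and joins with it are continuous \cite[Section 3]{FW2}. They then asked whether, conversely, a chain-modular chain of a real-graded lattice is rank modular under some rank function \cite[Question 3.15]{FW2}. In a different direction, Asai, Iyama, Mousavand and Paquette \cite{AIMP} have related left-modularity to extremality in certain infinite lattices.

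We need a few more definitions. Let $L$ be a complete lattice. A \emph{continuous rank function} on $L$ is a strictly order-preserving map $L\to\mathbb{R}$ that preserves suprema and infima of nonempty chains. A maximal chain $\m$ is \emph{continuous} if
\[
z\wedge\bigvee C=\bigvee_{c\in C}(z\wedge c)\qquad\text{and}\qquad z\vee\bigwedge C=\bigwedge_{c\in C}(z\vee c)
\]
for each element $z$ and nonempty chain $C$ such that $z\in\m$ or $C\subseteq\m$. We call $L$ \emph{separable} if it has a countable subset $Q$ such that every element is a join of elements of $Q$. We write $\PN$ for the lattice of all subsets of $\mathbb{N}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $L$ be a separable complete lattice with no subposet isomorphic to $\PN$. The following are equivalent for a maximal chain $\m$ of $L$.
\begin{enumerate}
\item $\m$ is a continuous chief chain.
\item $\m$ is continuous and chain-modular.
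\item $\m$ is rank modular under some continuous rank function on $L$.
\end{enumerate}
If $\m$ has no cover relations, then the function in (3) may be taken to be a $[0,1]$-grading. If $L$ is finite, then it may be taken to increase by $1$ along every cover relation.
\end{thm}

For finite lattices the hypotheses and the continuity conditions hold automatically, and we recover Theorem~\ref{thm:FW}. As there, gradedness is a conclusion rather than an assumption. The new implication is (2)$\implies$(3). In \cite{FW} the rank of an element is obtained by counting labels along $\m$. We replace this count by an integral, for which both the integrand and the measure must be constructed.

The \emph{breadth} of a lattice is the supremum of the integers $d$ such that the Boolean lattice $2^d$ is a subposet. When the breadth is finite, we get an exact element-wise criterion without separability, and we can prescribe the ranks on $\m$.

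\begin{thm}\label{thm:breadth}
Let $L$ be a complete lattice of finite breadth, with a maximal chain $\m=\{m_t:t\in[0,1]\}$ indexed in strictly increasing order.
\begin{enumerate}[label=(\alph*)]
\item The chain $\m$ is rank modular under a grading $\rho$ with $\rho(m_t)=t$ if and only if $\m$ is continuous and chain-modular and, for all $x<y$, the set of points at which $t\mapsto x\vee(m_t\wedge y)$ is not locally constant has positive Lebesgue measure.
\item If $L$ is modular, then $\m$ is rank modular under some grading if and only if $\m$ is continuous.
\end{enumerate}
\end{thm}

One would like Theorem~\ref{thm:main} to hold for all complete lattices, or at least for all $[0,1]$-graded ones. It does not.

\begin{thm}\label{thm:counter}
For each of the following statements, there is a $[0,1]$-graded lattice $L$ with a continuous chain-modular maximal chain $\m$ that satisfies it.
\begin{enumerate}[label=(\alph*)]
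\item $L$ is separable, and no maximal chain is rank modular under any grading.
\item $L$ has breadth at most $4$, and no maximal chain is rank modular under any strictly order-preserving map $L\to[-\infty,\infty]$. However, any countably many chains of $L$ lie, together with $\m$, in a complete sublattice that has a grading under which $\m$ is rank modular.
\item $L$ is Boolean, and $\m$ is not rank modular under any grading.
\end{enumerate}
\end{thm}

Thus the general answer to \cite[Question 3.15]{FW2} is no. Part (b) also gives a negative answer to \cite[Question 6.1]{FW}, in the following sense. Consider any condition on a pair $(L,\m)$ that is checked separately on each complete sublattice generated by $\m$ and countably many other chains. If the condition is necessary for rank modularity, then the pair in (b) satisfies it, so it is not sufficient.

Part (a) shows that $\PN$ is the right subposet to exclude. Every separable lattice is a subposet of $\PN$. So a class of separable complete lattices that is defined by excluded subposets either is covered by Theorem~\ref{thm:main}, or contains the lattice in (a).

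The continuous partition lattices contain $\PN$, and are not covered by Theorem~\ref{thm:main}. We therefore add two characterizations that put no restriction on the size of $L$. The second is an analogue of McNamara's theorem \cite{Mc}. Given a grading $\rho$, a \emph{labeling} assigns to each pair $x\le y$ a Borel measure $\lambda(x,y)$ on $[0,1]$ of total mass $\rho(y)-\rho(x)$. We require that $\lambda(x,z)+\lambda(z,y)=\lambda(x,y)$ for $x\le z\le y$, and that $\lambda(\hat0,\hat1)$ be Lebesgue measure. An element $z$ of $[x,y]$ \emph{splits} the interval at $t$ if $\lambda(x,z)$ is carried by $[0,t]$ and $\lambda(z,y)$ by $[t,1]$. A maximal chain of $[x,y]$ is \emph{ascending} if each of its elements splits $[x,y]$ at some point.

\begin{thm}\label{thm:general}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A chain of an arbitrary lattice is chain-modular if and only if it is rank modular under a strictly order-preserving map to some totally ordered abelian group.
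\item A maximal chain $\m$ is rank modular under a grading $\rho$ if and only if there is a labeling in which $\m$ is ascending and every interval has exactly one ascending maximal chain.
\end{enumerate}
\end{thm}

In contrast, the characterization by gradedness and left-modularity fails even for the lattices of Theorem~\ref{thm:main}; see Example~\ref{ex:pentagon}.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the implications that follow from known arguments. Section~\ref{sec:labels} introduces label sets, which take the place of edge labels. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:breadth} in Section~\ref{sec:breadth}. The counterexamples are built in Section~\ref{sec:counter}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:questions} poses two questions.

\section{Preliminaries}\label{sec:prelim}

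In this section we record three basic lemmas. All lattices have at least two elements. We omit parentheses in $x\vee z\wedge y$ when the two ways of inserting them agree.

The first lemma is proved in \cite[Section 3]{FW}, following Birkhoff \cite{Bi} and Stanley \cite{St}. That argument uses neither finiteness of the lattice nor maximality of the chain.

\begin{lem}\label{lem:chief}
A chain of a lattice is chain-modular if and only if it generates a distributive sublattice together with any other chain.
\end{lem}

\begin{lem}\label{lem:grading}
A $[0,1]$-graded lattice is complete, and its gradings are continuous rank functions. Conversely, if $L$ is complete and has no cover relations, then a continuous rank function with $\rho(\hat0)=0$ and $\rho(\hat1)=1$ is a grading.
\end{lem}

\begin{proof}
Let $\rho$ be a grading and $C$ a nonempty chain. Extend $C$ to a maximal chain, and let $x$ be its element of rank $\sup\rho(C)$. Then $x$ is an upper bound of $C$. If $y$ is another, then so is $x\wedge y$, whence $\rho(x\wedge y)\ge\rho(x)$ and $x\le y$. Thus $x=\bigvee C$. Meets are dual, and a lattice in which all nonempty chains have joins and meets is complete.

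For the converse, a maximal chain is closed under joins and meets, so its image is closed in $[0,1]$. A gap in the image would yield a cover relation.
\end{proof}

The next lemma is essentially in \cite[Section 3]{FW2}.

\begin{lem}\label{lem:necessary}
Let $\m$ be rank modular under a strictly order-preserving map $\rho$ to a totally ordered abelian group. Then $\m$ is chain-modular, and for $x\le y$ in $L$ and $m\le m'$ in $\m$ we have
\begin{gather}
\rho(x\vee m\wedge y)-\rho(x)=\rho(y\wedge m)-\rho(x\wedge m),\label{eq:rank}\\
0\le\rho(x\vee m'\wedge y)-\rho(x\vee m\wedge y)\le\rho(m')-\rho(m).\label{eq:lip}
\end{gather}
If $\m$ is maximal and $\rho$ is a continuous rank function, then $\m$ is continuous.
\end{lem}

\begin{proof}
Rank modularity gives
\begin{align}
[\rho(y\wedge m)-\rho(x\wedge m)]+[\rho(y\vee m)-\rho(x\vee m)]&=\rho(y)-\rho(x),\label{eq:bal1}\\
[\rho(x\wedge m')-\rho(x\wedge m)]+[\rho(x\vee m')-\rho(x\vee m)]&=\rho(m')-\rho(m),\label{eq:bal2}
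\end{align}
and all four brackets are nonnegative. The comparable elements $x\vee(m\wedge y)$ and $(x\vee m)\wedge y$ both have meet $y\wedge m$ and join $x\vee m$ with $m$. So they have the same rank, which is given by \eqref{eq:rank}, and they are equal. The comparable elements $m\vee(x\wedge m')$ and $(m\vee x)\wedge m'$ have ranks
\[
\rho(m)+\rho(x\wedge m')-\rho(x\wedge m)\quad\text{and}\quad\rho(m')+\rho(x\vee m)-\rho(x\vee m'),
\]
which agree by \eqref{eq:bal2}. Hence $\m$ is chain-modular. Inequality \eqref{eq:lip} follows from \eqref{eq:rank} and from \eqref{eq:bal2} applied to $y$.

Finally, let $w=\bigvee C$, where $z\in\m$ or $C\subseteq\m$. By \eqref{eq:bal1} or \eqref{eq:bal2}, we have $\rho(z\wedge w)-\rho(z\wedge c)\le\rho(w)-\rho(c)$ for $c\in C$. The right side has infimum $0$. So the elements $\bigvee_{c}(z\wedge c)\le z\wedge w$ have equal rank, and coincide. Meets are dual.
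\end{proof}

\section{Label sets}\label{sec:labels}

In this section we attach a set of real labels to each interval, extending the usual edge labeling of a finite supersolvable lattice \cite{St,Liu}. Throughout, $L$ is complete and $\m=\{m_t:t\in T\}$ is a continuous chain-modular maximal chain. It is indexed in strictly increasing order by a compact set $T$ with $\{0,1\}\subseteq T\subseteq[0,1]$.

A \emph{window} is a real interval $I=[s,u]$ with $s<u$ in $T$. Put
\[
\pi_I(x)=m_s\vee x\wedge m_u .
\]
Using both ways of inserting parentheses, we see that $\pi_J\pi_I=\pi_J$ for windows $J\subseteq I$, and that
\begin{equation}\label{eq:window}
\pi_I(y)\le\pi_I(x)\iff y\wedge m_u\le x\vee m_s .
\end{equation}
By continuity of $\m$, the map $\pi_I$ preserves joins and meets of nonempty chains.

For $t\in(0,1)$, write $x\le_t y$ if $\pi_I(x)\le\pi_I(y)$ for some window $I$ having $t$ in its interior. The inequality passes to smaller windows, so $\le_t$ is a preorder containing $\le$. Let $\sim_t$ be the associated equivalence relation. For fixed $x$ and $y$, the set $\{t:x\le_t y\}$ is open. The \emph{label set} of a pair $x\le y$ is
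\[
\Lambda(x,y)=\{t\in(0,1):x\not\sim_t y\}.
\]
It is closed in $(0,1)$ and grows with the interval $[x,y]$. Also $\Lambda(\hat0,\hat1)=(0,1)$.

A \emph{gap} is a component of $[0,1]\setminus T$. The closure $I$ of a gap is the smallest window around any point of the gap. Hence a gap is either contained in a given label set or disjoint from it. For such an $I$, maximality of $\m$ shows that $\pi_I$ takes only two values.

\begin{lem}\label{lem:local}
Let $r\in T$ and $x\in L$. If $t<r$, then $x\wedge m_r\sim_t x$ and $x\vee m_r\sim_t m_r\sim_t\hat1$. If $t>r$, then $x\vee m_r\sim_t x$ and $x\wedge m_r\sim_t m_r\sim_t\hat0$.
\end{lem}

\begin{proof}
Use the windows $[0,r]$ and $[r,1]$, respectively.
\end{proof}

\begin{lem}\label{lem:perfect}
Let $x<y$. If the interior of a window $I$ misses $\Lambda(x,y)$, then $\pi_I(x)=\pi_I(y)$. The set $\Lambda(x,y)$ is nonempty and has no isolated points.
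\end{lem}

\begin{proof}
Put $c_r=x\vee m_r\wedge y$ for $r\in T$. The map $r\mapsto c_r$ preserves nonempty suprema and infima. For $s<u$ in $T$, left-modularity and \eqref{eq:window} give
\begin{equation}\label{eq:zass}
c_s=c_u\iff y\wedge m_u\le x\vee m_s\iff\pi_{[s,u]}(x)=\pi_{[s,u]}(y).
\end{equation}
Suppose that the interior of $I=[s,u]$ misses $\Lambda(x,y)$. A compact subinterval $K$ of $(s,u)$ is covered by the interiors of finitely many windows in $I$ on which $c$ is constant. Overlapping windows share a point of $T$, so $c$ is constant on a single window between $K$ and $I$. Letting $K$ increase to $(s,u)$, we get $c_s=c_u$. This proves the first assertion. As $c_0=x\ne y=c_1$, the label set is nonempty.

Suppose that $t$ is an isolated point of $\Lambda(x,y)$. It cannot lie in a gap, so $t\in T$. There are windows $[s,t]$ and $[t,u]$ whose interiors miss $\Lambda(x,y)$: on each side, use the adjacent gap if there is one, and a short window otherwise. Then $c_s=c_t=c_u$, and \eqref{eq:zass} gives $x\sim_t y$, a contradiction.
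\end{proof}

Call a family of elements \emph{irredundant} if no member lies below the join of the others. Taking joins of subfamilies then embeds the power set of the family as a subposet. In particular, the breadth is the supremum of the sizes of finite irredundant families. A descending sequence of labels produces such a family.

\begin{lem}\label{lem:descent}
Let $z_0\le z_1\le\cdots$ be a finite or infinite sequence in $L$. Let $I_k=[s_k,u_k]$, for $k\ge1$, be windows with $u_{k+1}\le s_k$ and $\pi_{I_k}(z_{k-1})\ne\pi_{I_k}(z_k)$. Then the elements $a_k=z_k\wedge m_{u_k}$ are irredundant.
\end{lem}

\begin{proof}
By \eqref{eq:window}, we have $a_k\not\le z_{k-1}\vee m_{s_k}$. But $a_j\le z_{k-1}$ for $j<k$, and $a_j\le m_{s_k}$ for $j>k$.
\end{proof}

The next lemma is where the excluded subposet enters.

\begin{lem}\label{lem:countable}
Suppose that $L$ has no subposet isomorphic to $\PN$, and let $C$ be a nonempty chain. Then $\bigcap_{z\in C}\Lambda(z,\bigvee C)$ and $\bigcap_{z\in C}\Lambda(\bigwedge C,z)$ are countable.
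\end{lem}

\begin{proof}
By duality it suffices to treat the first set, which we call $E$. Put $x=\bigvee C$. If $I$ is the closure of a gap, then $\pi_I$ takes two values and preserves the join of $C$. So $\pi_I(z)=\pi_I(x)$ for some $z\in C$. It follows that $E\subseteq T$.

Suppose that $E$ is uncountable. Well-ordered sets of reals are countable, so $E$ contains a sequence $t_1>t_2>\cdots$. The window $I_k=[t_{2k+1},t_{2k-1}]$ has a point of $E$ in its interior. Hence $\pi_{I_k}(z)<\pi_{I_k}(x)$ for all $z\in C$, and the chain $\pi_{I_k}(C)$ has no greatest element. We can therefore choose $z_0<z_1<\cdots$ in $C$ with $\pi_{I_k}(z_{k-1})<\pi_{I_k}(z_k)$. Lemma~\ref{lem:descent} now embeds $\PN$ in $L$, a contradiction.
\end{proof}

\section{Equivalence with rank modularity}\label{sec:main}

In this section we construct the rank function of Theorem~\ref{thm:main}. For the three lemmas, we keep the setting of Section~\ref{sec:labels} and assume that $L$ has no subposet isomorphic to $\PN$.

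Call an atomless Borel probability measure $\mu$ on $(0,1)$ \emph{admissible} if $\mu(\Lambda(x,y))>0$ for all $x<y$. A \emph{local rank} for $\mu$ is a family of bounded Borel functions $g_x:(0,1)\to\mathbb{R}$, indexed by $x\in L$, such that for each pair $x,y$:
\begin{enumerate}[label=(R\arabic*)]
\item $g_x\le g_y$ holds $\mu$-almost everywhere on $\{t:x\le_t y\}$, and
\item if $x<y$, then $g_x<g_y$ holds $\mu$-almost everywhere on $\Lambda(x,y)$.
\end{enumerate}

\begin{lem}\label{lem:integral}
If $\mu$ is admissible and $(g_x)$ is a local rank for $\mu$, then
\[
\rho(x)=\int f_x\,d\mu,\qquad\text{where }f_x=\frac{g_x-g_{\hat0}}{g_{\hat1}-g_{\hat0}},
\]
is a continuous rank function under which $\m$ is rank modular. It satisfies $\rho(m_r)=\mu((0,r))$. If $T=[0,1]$, then $\rho$ is a grading.
\end{lem}

\begin{proof}
Almost everywhere, the denominator is positive by (R2), and $0\le f_x\le1$ by (R1). If $x<y$, then $f_y-f_x$ is almost everywhere positive on $\Lambda(x,y)$ and zero elsewhere. Hence
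\begin{equation}\label{eq:squeeze}
0<\rho(y)-\rho(x)\le\mu(\Lambda(x,y)).
\end{equation}
Lemma~\ref{lem:local} and (R1) show that, almost everywhere, $f_{x\wedge m_r}+f_{x\vee m_r}=f_x+f_{m_r}$ and $f_{m_r}$ is the indicator function of $(0,r)$. Integration gives rank modularity and the value of $\rho(m_r)$.

Let $x$ be the join of a nonempty chain $C$. The closed sets $\Lambda(z,x)$ for $z\in C$ are nested, and by Lemma~\ref{lem:countable} their intersection is null. Since $(0,1)$ is second countable, countably many of them have the same intersection. Thus $\inf_{z\in C}\mu(\Lambda(z,x))=0$, and \eqref{eq:squeeze} gives $\rho(x)=\sup\rho(C)$. Meets are handled in the same way.

If $T=[0,1]$ and $x<y$, then $\rho(x\vee m_t\wedge y)$ runs continuously from $\rho(x)$ to $\rho(y)$ by \eqref{eq:lip}. So $L$ has no cover relations, and Lemma~\ref{lem:grading} applies.
\end{proof}

A \emph{portion} of a set of reals is a nonempty intersection of that set with an open interval.

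\begin{lem}\label{lem:portion}
If some countable family of sets includes a portion of $\Lambda(x,y)$ for every $x<y$, then an admissible measure exists.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:perfect}, each of these portions contains a Cantor set, and so carries an atomless probability measure. Take a convex combination of these countably many measures, with positive coefficients.
\end{proof}

\begin{lem}\label{lem:separable}
If $L$ is separable, then an admissible measure exists, and every admissible measure has a local rank.
\end{lem}

\begin{proof}
Choose a join-dense set $Q=\{q_1,q_2,\dots\}$ that contains $\hat0$ and is closed under finite joins. Given $x<y$, choose increasing sequences $(x_j)$ and $(y_j)$ in $Q$ with joins $x$ and $y$. Replacing $y_j$ by $x_j\vee y_j$, we may assume that $x_j\le y_j$. By Lemma~\ref{lem:countable}, for all $t$ outside a countable set there is a $j$ with
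\begin{equation}\label{eq:approx}
x_j\sim_t x\quad\text{and}\quad y_j\sim_t y .
\end{equation}

As $\Lambda(x,y)$ is uncountable, it contains such a $t$. Both equivalences persist on an open interval $V\ni t$ with rational endpoints. Then $V\cap\Lambda(x,y)=V\cap\Lambda(x_j,y_j)$. There are only countably many sets of the latter form, so Lemma~\ref{lem:portion} gives an admissible measure.

Now define
\[
g_x(t)=\sum_{n\,:\,q_n\le_t x}2^{-n}.
\]
This function is Borel, since each set $\{t:q_n\le_t x\}$ is open. Condition (R1) holds term by term. If $t\in\Lambda(x,y)$ satisfies \eqref{eq:approx}, then $y_j\le_t y$ but $y_j\not\le_t x$, so $g_x(t)<g_y(t)$. Thus (R2) holds for every atomless measure.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Lemma~\ref{lem:chief} gives (1)$\iff$(2), and Lemma~\ref{lem:necessary} gives (3)$\implies$(2).

Assume (2). If $\{q_n\}$ is join-dense, then $z\mapsto\sum_{q_n\le z}2^{-n}$ is strictly increasing on $\m$. By a theorem of Debreu \cite{De}, a chain with a strictly increasing real function has one that is continuous in the order topology. The complete chain $\m$ is compact in that topology, so we may index it by a compact set $T$ as in Section~\ref{sec:labels}. Lemmas~\ref{lem:separable} and \ref{lem:integral} now give (3). If $\m$ has no cover relations, then $T=[0,1]$ and we obtain a grading.

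If $L$ is finite, take $T=\{0,1/n,\dots,1\}$. By Lemma~\ref{lem:perfect}, each $\Lambda(x,y)$ with $x<y$ contains a gap, so we may take $\mu$ to be Lebesgue measure. For a cover relation $x\lessdot y$, the sequence $x\vee m_r\wedge y$ changes exactly once. By \eqref{eq:zass}, exactly one gap lies in $\Lambda(x,y)$. On that gap $x\sim_t\hat0$ and $y\sim_t\hat1$. Hence $\rho(y)-\rho(x)=1/n$, and $n\rho$ is as required.
\end{proof}

\section{Lattices of finite breadth}\label{sec:breadth}

In this section we find local ranks and admissible measures without using separability. We keep the setting of Section~\ref{sec:labels}, and assume that $T=[0,1]$ and that $L$ has finite breadth $d$. By \eqref{eq:zass}, the set $\Lambda(x,y)$ consists of the points of $(0,1)$ at which $t\mapsto x\vee m_t\wedge y$ is not locally constant.

\begin{lem}\label{lem:height}
Every admissible measure has a local rank.
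\end{lem}

\begin{proof}
For a finite sequence $\z=(z_0\le\dots\le z_k)$ and $x\in L$, let
\[
h_{\z,x}(t)=\begin{cases}\#\{i:t\in\Lambda(z_{i-1},z_i)\}&\text{if }z_k\le_t x,\\0&\text{otherwise.}\end{cases}
\]
No $d+1$ of the sets $\Lambda(z_{i-1},z_i)$ have $d+1$ points in common. Otherwise we could put disjoint windows around these points, list them from right to left, and apply Lemma~\ref{lem:descent} to a subsequence of $\z$. So $h_{\z,x}\le d$ outside a finite set. Let $g_x\le d$ be the essential supremum, with respect to the given measure, of the functions $h_{\z,x}$ as $\z$ varies. Condition (R1) holds because $h_{\z,x}(t)\le h_{\z,y}(t)$ when $x\le_t y$.

For (R2), fix $x<y$ and $\z$. The set $\{t:z_k\le_t x\}$ is covered by the interiors of countably many windows $I$ with $\pi_I(z_k)\le\pi_I(x)$. For such a window, put
\[
\z'=\big(\pi_I(z_0)\le\dots\le\pi_I(z_k)\le\pi_I(x)\le\pi_I(y)\big).
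\]
At interior points $t$ of $I$ we have $\pi_I(w)\sim_t w$ for every $w$. So $h_{\z',y}(t)\ge h_{\z,x}(t)+1$ if also $t\in\Lambda(x,y)$. At points of $\Lambda(x,y)$ with $z_k\not\le_t x$, the same inequality holds for $\z'=(x\le y)$. Thus $g_y\ge h_{\z,x}+1$ almost everywhere on $\Lambda(x,y)$. As $\z$ was arbitrary, $g_y\ge g_x+1$ almost everywhere on that set.
\end{proof}

\begin{lem}\label{lem:modular}
If $L$ is modular, then an admissible measure exists.
\end{lem}

\begin{proof}
Write $\beta[p,q]$ for the breadth of an interval, with $\beta[p,p]=0$. We first check that
\begin{equation}\label{eq:subadd}
\beta[p,q]\le\beta[p,z]+\beta[z,q]\qquad\text{for }p\le z\le q .
\end{equation}
Let $a_1,\dots,a_k$ be irredundant in $[p,q]$. Choose a minimal set $J$ of indices such that $a=p\vee\bigvee_{j\in J}a_j$ satisfies $a\vee z\ge a_i$ for all $i$. By minimality, the elements $a_j\vee z$ for $j\in J$ are irredundant in $[z,q]$. For $i\notin J$, put $e_i=z\wedge(a\vee a_i)$. Modularity gives $a\vee e_i=a\vee a_i$, so the $e_i$ are irredundant in $[p,z]$. This proves \eqref{eq:subadd}.

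For a window $I=[s,u]$, put $\beta(I)=\beta[m_s,m_u]$. Let $b(t)$ be the least value of $\beta(I)$ over windows with $t$ in their interior, and let $F_j=\{t:b(t)\ge j\}$. Fix $x<y$, write $\Lambda=\Lambda(x,y)$, and let $j$ be the minimum of $b$ on $\Lambda$. Then $\Lambda\subseteq F_j$. By Lemma~\ref{lem:portion}, it suffices to find a rational open interval $V$ with $V\cap\Lambda=V\cap F_j\ne\emptyset$.

Suppose there is none, so that every point of $\Lambda$ is a limit of points of $F_j\setminus\Lambda$. Choose a window $U=[s_0,u_0]$ with $\beta(U)=j$ whose interior meets $\Lambda$, necessarily in an infinite set. That interior contains $j+2$ points of $F_j\setminus\Lambda$, any two of which are separated by a point of $\Lambda$. Around each of them choose a window $I=[s,u]\subseteq U$ that misses $\Lambda$. By Lemma~\ref{lem:perfect} and \eqref{eq:subadd},
\[
j\le\beta(I)\le\beta[m_s,\pi_I(x)]+\beta[\pi_I(y),m_u].
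\]
The first summand lies in $\{0,\dots,j\}$, so it has the same value $k$ for two of these windows. Call the right one $I_1$ and the left one $I_3$. Between them choose a window $I_2$ whose interior meets $\Lambda$, and write $I_n=[s_n,u_n]$.

Take $v_1,\dots,v_k$ irredundant in $[m_{s_1},\pi_{I_1}(x)]$, and $w_1,\dots,w_{j-k}$ irredundant in $[\pi_{I_3}(y),m_{u_3}]$. Consider the $j+1$ elements
\[
v_1\wedge x,\ \dots,\ v_k\wedge x,\qquad y\wedge m_{u_2},\qquad w_1,\ \dots,\ w_{j-k}.
\]
For each one, we give an upper bound of the others that is not above it.
\begin{itemize}
\item For $v_i\wedge x$, use $m_{s_1}\vee\bigvee_{l\ne i}v_l$. This works because $m_{s_1}\vee(x\wedge v_i)=v_i$.
\item For $y\wedge m_{u_2}$, use $x\vee m_{s_2}$. This works by \eqref{eq:window}.
\item For $w_i$, use $w\vee y$, where $w=\pi_{I_3}(y)\vee\bigvee_{l\ne i}w_l$. This works because $(w\vee y)\wedge m_{u_3}=w$.
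\end{itemize}
All these bounds lie above $m_{s_0}$. Joining the $j+1$ elements with $m_{s_0}$ therefore gives an irredundant family in $[m_{s_0},m_{u_0}]$. This contradicts $\beta(U)=j$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:breadth})]
In both parts, continuity and chain-modularity are necessary by Lemmas~\ref{lem:grading} and \ref{lem:necessary}. If $\rho$ is as in (a), then $t\mapsto\rho(x\vee m_t\wedge y)$ is $1$-Lipschitz by \eqref{eq:lip}, and locally constant on $(0,1)\setminus\Lambda(x,y)$. So $\Lambda(x,y)$ has Lebesgue measure at least $\rho(y)-\rho(x)>0$.

Conversely, apply Lemmas~\ref{lem:height} and \ref{lem:integral}. Use Lebesgue measure for (a), and the measure of Lemma~\ref{lem:modular} for (b).
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. For parts (a) and (b), we glue along $\m$ several distributive lattices that make conflicting demands on the ranks in $\m$.

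Let $(L_\alpha)$ be a family of $[0,1]$-graded lattices, called \emph{pieces}. Suppose that any two of them intersect exactly in a common maximal chain $\m=\{m_t:t\in[0,1]\}$, which is continuous and chain-modular in each. Order their union $L$ by setting $x\le y$ if this holds in a piece, or if $x\le m$ in one piece and $m\le y$ in another for some $m\in\m$. This is a partial order that restricts to the given order on each piece.

Let $x^+$ be the least element of $\m$ above $x$, and $x^-$ the greatest below $x$. For $x\in L_\alpha$ and $y\in L_\beta$ with $\alpha\ne\beta$, we have
\begin{equation}\label{eq:glue}
x\le y\iff x^+\le y^- .
\end{equation}

\begin{lem}\label{lem:glue}
The poset $L$ is a $[0,1]$-graded lattice, in which $\m$ is a continuous chain-modular maximal chain. Every nonempty union of pieces is a complete sublattice, and every chain lies in a union of countably many pieces. If all pieces have breadth at most $d$, then $L$ has breadth at most $d+1$.
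\end{lem}

\begin{proof}
Let $S\subseteq L$, and let $u$ be the join in $\m$ of the elements $x^+$ for $x\in S$. By \eqref{eq:glue}, among the upper bounds of $S$ in $L_\beta$ there is a least one $y_\beta$. It satisfies $y_\beta\le u$, and $x^+\le y_\beta$ for all $x\in S$ outside $L_\beta\setminus\m$. If $y_\beta<u$, then $u$ must be the join of the $x^+$ with $x\in S\cap(L_\beta\setminus\m)$. In that case $y_\gamma=u$ for all $\gamma\ne\beta$. So one of the $y_\beta$ is least, and it is the join of $S$. Meets are dual. If $S$ lies in a union of pieces and $y$ is an upper bound outside that union, then $y^-$ is a smaller upper bound. With the dual statement, this shows that unions of pieces are complete sublattices.

Let $C$ be a nonempty chain. Either a final segment of $C$ lies in one piece, or by \eqref{eq:glue} the chain $C$ is mutually cofinal with a subset of $\m$. In both cases $C$ is mutually cofinal with a chain in one piece. The dual statement also holds, so $\m$ inherits continuity from the pieces. Compose the grading of each piece with a homeomorphism of $[0,1]$ so that $m_t$ has rank $t$. By the same reasoning, the union of these gradings is a continuous rank function. There are no cover relations, so it is a grading by Lemma~\ref{lem:grading}. The chain $\m$ has an element of every rank, and so is maximal.

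The only case of chain-modularity that does not lie in one piece is $x\vee(m\wedge y)=(x\vee m)\wedge y$, where $x\le m'\le y$ for some $m'\in\m$. Both sides equal $x\vee m$ if $m\le m'$, and both equal $m\wedge y$ if $m\ge m'$.

For $x\in C\setminus\m$, the open interval of $\m$ between $x^-$ and $x^+$ is nonempty. Elements of $C$ from different pieces give disjoint intervals. Hence $C\setminus\m$ meets only countably many pieces.

Finally, let $S$ be finite and not contained in one piece. Choose $x\in S$ with $x^+$ greatest, and a piece $L_\beta$ containing $x$. Choose $z\in S\setminus L_\beta$ with $z^+$ greatest. By \eqref{eq:glue}, any upper bound of $x$ and $z$ lies above $x^+$ or $z^+$, and so above all of $S\setminus L_\beta$. Thus $\bigvee S=z\vee\bigvee(S\cap L_\beta)$, which is a join of at most $d+1$ elements of $S$.
\end{proof}

We use three kinds of pieces. Each is a power of $[0,1]$, graded by a weighted average of the coordinates. In such a lattice every maximal chain is continuous and chain-modular. In what follows, $N\subseteq[\frac13,\frac23]$ is a Cantor set and $\sigma:L\to[-\infty,\infty]$ is strictly order-preserving. Note that $\sigma$ is finite except possibly at $\hat0$ and $\hat1$. Let $\mu_\sigma$ be the Lebesgue--Stieltjes measure on $(0,1)$ of the increasing function $t\mapsto\sigma(m_t)$.

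The \emph{cube} is $[0,1]^3$, with $m_t=(t,t,t)$.

\begin{lem}\label{lem:cube}
If two of the pieces are cubes, then no maximal chain other than $\m$ is rank modular under $\sigma$.
\end{lem}

\begin{proof}
Let $x\notin\m$, with $x^-=m_s$ and $x^+=m_u$. In a cube that does not contain $x$, take $y=(s,s,u)$ and $y'=(s,u,u)$. By \eqref{eq:glue}, both have meet $m_s$ and join $m_u$ with $x$. Since $\sigma(y)<\sigma(y')$, the rank modular identity for $x$ fails at $y$ or at $y'$.
\end{proof}

The \emph{square} $S_N$ is $[0,1]^2$, with $m_t=(t,\gamma(t))$. Here $\gamma:[0,1]\to[0,1]$ is a continuous nondecreasing surjection that is locally constant off $N$.

\begin{lem}\label{lem:square}
If $S_N$ is a piece and $\m$ is rank modular under $\sigma$, then $\mu_\sigma(N)>0$.
\end{lem}

\begin{proof}
Work in the interval $[m_{1/4},m_{3/4}]$, on which $\sigma$ is finite. For $x=(\frac14,0)$ and $y=(\frac14,1)$, we have $x\vee m_t\wedge y=(\frac14,\gamma(t))$. The Lebesgue--Stieltjes measure of $t\mapsto\sigma(\frac14,\gamma(t))$ on $(\frac14,\frac34)$ is nonzero and is carried by $N$. By \eqref{eq:lip}, it is at most $\mu_\sigma$.
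\end{proof}

Now let $N$ be Lebesgue null, and let $G$ be the set of components of $(0,1)\setminus N$. The \emph{Hilbert cube} $H_N$ is $[0,1]^G$, with grading $x\mapsto\sum_{(a,b)\in G}(b-a)x_{(a,b)}$. The coordinate of $m_t$ at $(a,b)$ is $0$ for $t\le a$, is $1$ for $t\ge b$, and is linear in between. Then $m_t$ has rank $t$, so these elements form a maximal chain.

\begin{lem}\label{lem:hilbert}
If $H_N$ is a piece and $\m$ is rank modular under a grading $\sigma$, then $\mu_\sigma(N)=0$.
\end{lem}

\begin{proof}
For finite $F\subseteq G$, let $e_F\in H_N$ be the indicator function of $F$. Let $(a,b)$ be the rightmost member of $F$, and let $F'$ consist of the others. Then $e_F\wedge m_a=e_{F'}$ and $e_F\vee m_a=m_b$, so
\begin{equation}\label{eq:additive}
\sigma(e_F)=\sigma(e_{F'})+\sigma(m_b)-\sigma(m_a).
\end{equation}
By induction, $\sigma(e_F)=\mu_\sigma(\bigcup F)$. Along a sequence of finite sets increasing to $G$, the elements $e_F$ increase to $\hat1$. So the probability measure $\mu_\sigma$ gives mass $1$ to the complement of $N$.
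\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:counter})]
(a) Glue two cubes, $S_N$ and $H_N$, for one null Cantor set $N$. The four pieces are separable, so $L$ is separable. By Lemmas~\ref{lem:cube}, \ref{lem:square} and \ref{lem:hilbert}, no maximal chain is rank modular under a grading.

(b) Glue two cubes and the squares $S_N$, where $N$ ranges over uncountably many pairwise disjoint Cantor sets in $[\frac13,\frac23]$. The breadth is at most $4$. The measure $\mu_\sigma$ is finite on $[\frac13,\frac23]$, so it cannot be positive on all these Cantor sets. Lemmas~\ref{lem:cube} and \ref{lem:square} thus exclude every maximal chain. On the other hand, countably many chains lie in a union of countably many pieces. That union is a separable complete sublattice of finite breadth, and Theorem~\ref{thm:main} supplies the required grading on it.

(c) A \emph{submeasure} on a Boolean algebra is a monotone subadditive real function that vanishes at $\hat0$. It is \emph{exhaustive} if it tends to $0$ along every disjoint sequence. Talagrand \cite[Theorem 1.1]{Ta} constructed a nonzero exhaustive submeasure $\nu$ on the clopen algebra of the Cantor set, such that no nonzero finitely additive measure is absolutely continuous with respect to $\nu$. Absolute continuity here means that the measure of $x$ tends to $0$ as $\nu(x)$ does.

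Let $B$ be the quotient of this countable algebra by the null sets, and let $L$ be the completion of $B$ in the metric $\nu(x\mathbin{\triangle}y)$. By a standard consequence of exhaustivity \cite[\S393]{Fr}, $L$ is a complete Boolean algebra, $\nu$ extends to a strictly positive submeasure on $L$, and monotone nets converge in the metric to their joins or meets. There is no atom $a$ in $L$, since the indicator function of $\{x:x\ge a\}$ would be an absolutely continuous measure. So $L$ has no cover relations.

Enumerate $B$ as $a_1,a_2,\dots$, and put $\rho(x)=\sum_n2^{-n}\nu(x\wedge a_n)$. This function is order-preserving and continuous in the metric. If $x<y$, put $z=y\setminus x$ and choose $n$ with $\nu(a_n\mathbin{\triangle}z)<\nu(z)/2$. Then $\nu(x\wedge a_n)<\nu(z)/2<\nu(y\wedge a_n)$, so $\rho(x)<\rho(y)$. By Lemma~\ref{lem:grading}, $\rho/\rho(\hat1)$ is a grading.

Write $B$ as an increasing union of finite subalgebras, and choose nested maximal chains in them. The union of these chains generates $B$. Extend it to a maximal chain $\m$ of $L$. As $L$ is a complete Boolean algebra, $\m$ is continuous and chain-modular.

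Suppose that $\m$ is rank modular under a grading $\sigma$. Each element of $B$ is a finite disjoint join of differences of elements of $\m$, so the computation in \eqref{eq:additive} shows that $\sigma$ is finitely additive on $B$. If $\nu(x_n)\le2^{-n}$, then the elements $y_n=\bigvee_{k\ge n}x_k$ satisfy $\nu(y_n)\le2^{1-n}$, and so decrease to $\hat0$. Hence $\sigma(x_n)\le\sigma(y_n)\to0$. Thus $\sigma$ gives a nonzero measure that is absolutely continuous with respect to $\nu$, a contradiction.
\end{proof}

Two smaller examples show that both parts of condition (2) in Theorem~\ref{thm:main} are needed, even when $L$ is known to be graded.

\begin{example}
The following is a variant of \cite[Example 3.9]{FW2}. The lattice $[0,1)^2\cup\{\hat1\}$ is distributive, separable and of breadth $2$. It is graded by $(a,b)\mapsto1-(1-a)(1-b)$. If $z=(a,b)$ with $b>0$, then $\bigvee_t(t,0)=\hat1$, whereas $\bigvee_t(z\wedge(t,0))=(a,0)\ne z$. The case $a>0$ is symmetric. So every maximal chain is chain-modular, and none is continuous.
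\end{example}

\begin{example}\label{ex:pentagon}
Let $P$ be the pentagon, with long side $a<b$ and short side $z$. Let $L$ consist of the left-continuous order-reversing step functions $(0,1]\to P$, with pointwise operations. The lengths of the three sets on which a function lies above $a$, $b$ and $z$ identify $L$ with a compact subposet of $[0,1]^3$, on which meet and join are continuous. The lattice $L$ is separable and has no cover relations, and the average of the three lengths is a grading.

Take a maximal chain through the constant functions $a$ and $b$. It is continuous. Its members take values in $P\setminus\{z\}$, so they are left-modular. But the chain is not chain-modular, since $a\vee(z\wedge b)\ne(a\vee z)\wedge b$.
\end{example}

\section{Equivalences without size restrictions}\label{sec:general}

In this section we prove the two parts of Theorem~\ref{thm:general}.

\begin{proof}[Proof (of Theorem~\ref{thm:general}(a))]
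One direction is Lemma~\ref{lem:necessary}. For the other, adjoin bounds to $L$ and to the chain $\m$, which preserves chain-modularity. Consider a finite subchain $P=(\hat0=p_0<\dots<p_n=\hat1)$ of $\m$ and a finite set $Q\subseteq L$. Put $\pi_i(x)=p_{i-1}\vee x\wedge p_i$ and
\[
\rho_{P,Q}(x)=\#\{(i,q):1\le i\le n,\ q\in Q,\ \pi_i(q)\le\pi_i(x)\}.
\]
For $m\in P$, the elements $\pi_i(x\wedge m)$ and $\pi_i(x\vee m)$ are $\pi_i(x)$ and $\pi_i(m)$ in some order. So $P$ is rank modular under $\rho_{P,Q}$. If $x<y$, then $\pi_i(x)<\pi_i(y)$ for some $i$ by \eqref{eq:zass}, which uses only chain-modularity. Hence $\rho_{P,Q}(x)<\rho_{P,Q}(y)$ whenever $y\in Q$.

Order the pairs $(P,Q)$ by inclusion, and take an ultrafilter on them that contains every principal up-set. The functions $\rho_{P,Q}$ together give the required map to the corresponding ultrapower of $\mathbb{Z}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:general}(b))]
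Index $\m$ so that $\rho(m_t)=t$. Suppose first that $\m$ is rank modular. For $x\le y$, put $c_t=x\vee m_t\wedge y$. By \eqref{eq:lip}, there is an atomless measure with $\lambda(x,y)([0,t])=\rho(c_t)-\rho(x)$. These measures are additive by \eqref{eq:rank}, so they form a labeling.

For $z\in[x,y]$, the measure $\lambda(x,z)$ is carried by $[0,t]$ exactly when $z\le x\vee m_t$. Likewise, $\lambda(z,y)$ is carried by $[t,1]$ exactly when $m_t\wedge y\le z$. So $c_t$ is the unique element that splits $[x,y]$ at $t$. The elements $c_t$ take every rank between $\rho(x)$ and $\rho(y)$, so they form the unique ascending maximal chain. On $[\hat0,\hat1]$ this chain is $\m$.

Conversely, take a labeling as in the statement. Its measures are at most Lebesgue measure, and so are atomless. Every interval $[x,y]$ can be split at every $t$. Indeed, the element of rank $\rho(x)+\lambda(x,y)([0,t])$ on the ascending chain splits it at some $t'$, and comparing masses shows that $\lambda(x,y)$ vanishes between $t$ and $t'$. If $z$ splits $[\hat0,\hat1]$ at $t$, then the ascending chains of $[\hat0,z]$ and $[z,\hat1]$ together form an ascending chain. By uniqueness, $z=m_t$.

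Given $x$ and $t$, let $a$ split $[\hat0,x]$ at $t$, and let $b$ split $[x,\hat1]$ at $t$. An element that splits $[a,\hat1]$ at $t$ also splits $[\hat0,\hat1]$ there, so $a\le m_t$. The measure $\lambda(a,x\wedge m_t)$ is at most each of the mutually singular measures $\lambda(a,x)$ and $\lambda(\hat0,m_t)$. It therefore vanishes, and $a=x\wedge m_t$. Dually, $b=x\vee m_t$. Hence
\[
\rho(x\wedge m_t)+\rho(x\vee m_t)-\rho(x)=\lambda(\hat0,x)([0,t])+\lambda(x,\hat1)([0,t])=t=\rho(m_t).\qedhere
\]
\end{proof}

\section{Questions}\label{sec:questions}

The glued lattices of Section~\ref{sec:counter} are far from modular, and Theorem~\ref{thm:breadth}(b) shows that modularity of $L$ can replace separability when the breadth is finite. We do not know whether a weaker global law would do. Recall that a lattice is \emph{$M$-symmetric} if the relation of being a modular pair is symmetric; this is a standard form of semimodularity for non-discrete lattices.

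\begin{question}
Let $L$ be an $M$-symmetric $[0,1]$-graded lattice of finite breadth. Is every continuous chain-modular maximal chain of $L$ rank modular under some grading?
\end{question}

One may similarly ask whether a global law can replace the excluded subposet.

\begin{question}
Is every continuous maximal chain of a separable, distributive, $[0,1]$-graded lattice rank modular under some grading?
\end{question}

\end{document}
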